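\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\op}[1]{\textup{\textsf{#1}}}

\title{A Simple Route to Batch-Dynamic Connectivity in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Man, Dhulipala, Karczmarz, \L{}\k{a}cki, Shun and Wang showed that the connected components of a graph can be maintained under batches of edge insertions and deletions with $O(\log^2 n)$ amortized work per edge, $O(\log^3 n)$ depth per batch, and linear space. We give a short, self-contained proof of these bounds. The algorithm is deterministic and keeps its whole state in one balanced tree. A batch of deletions runs one six-step routine at each level, and the analysis rests on one pigeonhole argument and one potential function.
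\end{abstract}

\section{Introduction}

A fully dynamic connectivity structure stores an undirected graph $G=(V,E)$, with $n$ fixed vertices and a changing set of $m$ edges, and offers three operations:
\begin{itemize}
\item \textbf{Insert}$(u,v)$ adds the edge $uv$.
\item \textbf{Delete}$(u,v)$ removes the edge $uv$.
\item \textbf{Connected}$(u,v)$ reports whether some path joins $u$ to $v$.
\end{itemize}
In the \emph{batch-dynamic} setting many updates arrive together and are processed in parallel.

Holm, de Lichtenberg and Thorup (HDT)~\cite{hdt}, building on Henzinger and King~\cite{hk}, achieved $O(\log^2 n)$ amortized time per update. They keep a spanning forest at each of $O(\log n)$ levels, which takes $O(m+n\log n)$ space. Thorup's \emph{cluster forest}~\cite{thorup}, later simplified by Wulff-Nilsen~\cite{wn}, brings the space down to $O(n+m)$. Acar et al.~\cite{aabd} gave a randomized batch-dynamic version of HDT with $O(\log^3 n)$ depth. Anderson and Blelloch~\cite{ab} derandomized it for bounded-degree graphs, at the price of an inverse-Ackermann factor in the work. Both parallel algorithms keep one forest per level.

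De Man et al.~\cite{source} were the first to combine linear space with $O(\log^2 n)$ amortized work and $O(\log^3 n)$ depth, and theirs is the only earlier proof of this result that we know. They impose a \emph{blocked invariant}, which forces the children of each cluster to form a star. Most of their proof goes into restoring this invariant. It needs a case analysis for a center that breaks apart, local trees that order children by size, a parallel push-down procedure based on star decompositions, and a second sweep over the levels. This raises a question: \textbf{\emph{can the same bounds be reached without enforcing any shape on the clusters?}}

We show that they can (Theorem~\ref{thm:main}). De Man et al.\ state their bounds for their own structure, the blocked cluster forest~\cite[Section~7]{source}. We prove the same bounds for the same operations with a structure that does not maintain the blocked invariant. The only results we import are prefix sums, sorting, static connected components and 2--3 trees.

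\section{Preliminaries}\label{sec:prelim}

\myparagraph{Model}
As in~\cite{source}, algorithms are fork-join programs on a shared memory. \defn{Work} counts all instructions, and \defn{depth} counts those on a longest chain of dependencies. Binary forks suffice for us. Words have $\Theta(\log n)$ bits, memory can be allocated and freed, and one of several concurrent writes to a word succeeds.

The graph is simple, has $n\ge2$ vertices, and starts with no edges. A batch is a set of absent edges to insert or a set of present edges to delete. While a batch is being processed, $m$ includes its edges.

\myparagraph{Standard Tools}
We use the following facts.
\begin{itemize}
\item Prefix sums and filtering on $t$ elements take $O(t)$ work and $O(\log t)$ depth.
\item Sorting $t$ keys~\cite{cole}, and finding the components of a graph with $t$ nodes and edges~\cite{sv}, take $O(\log t)$ steps on a deterministic CRCW PRAM with $O(t)$ processors. In our model this is $O(t\log t)$ work and $O(\log^2t)$ depth.
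\item A 2--3 tree with parent pointers stores a sequence of $t$ items at its leaves, in $O(t)$ space and with height $O(\log t)$. Splitting and concatenating take $O(\log t)$ sequential time~\cite{ahu}. This includes the upkeep of $O(1)$ words per node that are computed in constant time from the node's children.
\end{itemize}

\myparagraph{Cluster Forest}
Let $L=\lceil\log_{5/4}n\rceil$. Every edge $e$ has a \defn{level} $\ell(e)\in\{1,\dots,L\}$, and to \defn{push} it is to lower its level by one. For $0\le i\le L$, the graph $G_i$ consists of $V$ and the edges of level at most $i$. The vertex sets of its components are the \defn{level-$i$ clusters}. Thus the level-$0$ clusters are single vertices, and the level-$L$ clusters are the components of $G$. The \defn{children} of a level-$i$ cluster are the level-$(i-1)$ clusters inside it. We write $|X|$ for the number of vertices in $X$.

\begin{invariant}[Size Invariant]\label{inv:size}
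Every level-$i$ cluster has at most $(5/4)^i$ vertices.
\end{invariant}

This is the invariant of HDT with base $5/4$ in place of $2$. The smaller base is what makes Lemma~\ref{lem:push} useful.

\section{Technical Overview}

\myparagraph{Finding the Pieces of a Cluster}
Suppose that deletions may have disconnected a level-$i$ cluster $P$, and that the level-$(i-1)$ clusters inside $P$ are already up to date. Choose one of these children as the \emph{center} $H$. Let every other child, independently, read its level-$i$ edges until it finds one leading to $H$ or runs out. Each of them is now either adjacent to $H$ or has shown all its edges. A single static connectivity computation therefore reveals the pieces of $P$, whatever their diameter.

\myparagraph{Paying for the Search}
Two costs must be covered. The first is reading edges that miss $H$. For a suitable center, a third of \emph{any} set of such edges can be pushed at once, which pays for the whole set. The second is visiting children that reach $H$ immediately. To avoid repeating these visits, a child that finds an edge to $H$ records it \emph{at the endpoint in $H$}. Next time we read only the records that lie outside the current center, and only their owners search again. This one rule applies whether the old center has survived, broken apart or been replaced.

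\myparagraph{Relation to Earlier Work}
Edge levels and charging work to pushes are due to~\cite{hk,hdt}. The cluster forest and its word-sized bitmaps come from~\cite{thorup,wn}, and searching in rounds of doubling size comes from~\cite{aabd}. From De Man et al.~\cite{source} we take the picture of a center joined to each sibling by an edge. They also pay for three sets of edges by pushing the largest, although their sets differ from ours. Storing a hierarchy so that subtrees become intervals is the idea behind Euler tour trees~\cite{hk}. Our contribution is Invariant~\ref{inv:witness}, Lemma~\ref{lem:push}, and the deletion routine built on them.

\section{The Anchored Cluster Forest}

We first define the records kept by the search.

\begin{definition}[Items and Witnesses]
An \defn{item} is an ordered pair $(u,v)$ with $u=v$ or $uv\in E$. Its \defn{tail} is $u$ and its \defn{head} is $v$. For each $i\in\{1,\dots,L\}$, some items are marked as \defn{$i$-witnesses}. An $i$-witness $(u,v)$ must be either a \defn{flag}, meaning that $u=v$, or an \defn{anchor}, meaning that $uv$ is an edge of level $i$. To flag $v$ at level $i$ is to mark $(v,v)$ as an $i$-witness.
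\end{definition}

\begin{invariant}[Witness Invariant]\label{inv:witness}
For $1\le i\le L$, every level-$(i-1)$ cluster contains the tail of an $i$-witness.
\end{invariant}

Initially every vertex is flagged at every level. The invariant does not mention sizes, it survives the merging of clusters, and a cluster can always satisfy it by taking a flag.

\myparagraph{Choosing a Center}
Let $P$ be a sequence of $p$ vertices, divided into consecutive children. Let $X$ and $Y$ be the children containing the $\lceil p/5\rceil$-th vertex from the left and from the right, respectively. The \defn{center} of $P$ is the larger of $X$ and $Y$, with ties broken in favor of $X$.

\begin{lemma}\label{lem:push}
Let $H$ be the center of $P$, and let $S$ be any set of edges with both endpoints in $P\setminus H$. There is a union $W$ of consecutive children such that $|W|\ge p/5$ and at least a third of the edges of $S$ have no endpoint in $W$.
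\end{lemma}
\begin{proof}
If $|H|\ge p/5$, take $W=H$. Otherwise let $A$ be the prefix of $P$ ending with $X$, and let $C$ be the suffix starting with $Y$. Fewer than $p/5$ vertices precede $X$, and $|X|<p/5$, so $p/5\le|A|<2p/5$. The same holds for $C$. Hence $A$, $C$ and $B=P\setminus(A\cup C)$ are disjoint, and each has at least $p/5$ vertices. Every edge misses one of these three sets. Take as $W$ the one missed by the most edges of $S$.
\end{proof}

\section{Parallel Operations on the Forest}

\subsection{One Sequence for All Levels}

The \defn{block} of a vertex $v$ is the item $(v,v)$ followed by the other items with head $v$, sorted by tail. We concatenate the blocks in an order that makes every cluster an interval, and store these $n+2m\le n^2$ items in one 2--3 tree. An array points from each $v$ to $(v,v)$, and the two items of an edge point to each other. Items carry three kinds of \defn{tags}:
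\begin{itemize}
\item $\mathsf{start}_i$, on $(v,v)$ if $v$ is the first vertex of its level-$i$ cluster;
\item $\mathsf{edge}_i$, on both items of each level-$i$ edge;
\item $\mathsf{witness}_i$, on each $i$-witness.
\end{itemize}
There are $O(\log n)$ tags, so a set of tags fits in $O(1)$ words. Each tree node stores the number of items below it, the number of vertices below it, and the union of the tags below it. The total space is $O(n+m)$ words.

During an update the $\mathsf{start}$ tags may be out of date. We therefore call the intervals delimited by the $\mathsf{start}_i$ tags the \defn{level-$i$ segments}, and identify each with its set of vertices. The whole sequence counts as the only level-$(L+1)$ segment. Segments are always nested, and the children of a level-$i$ segment are the level-$(i-1)$ segments inside it. Between batches, the segments of levels $0,\dots,L$ are exactly the clusters.

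We need the following operations.
\begin{itemize}
\item A \textbf{lookup} returns the position of an item or vertex, the $j$-th item or vertex, the nearest item with a given tag on either side of a position, or the ends and size of the level-$i$ segment containing a vertex.
\item An \textbf{edit} of size $t$ cuts a tree at $t$ positions, concatenates $t$ trees, or inserts, removes or retags $t$ items at given positions.
\item \op{Merge} and \op{Detach} act on a tree that holds a single level-$i$ segment $Q$. Their input is a family of disjoint groups of children of $Q$, specified by $t$ vertices with at least one in each child involved. \op{Merge} turns each group into one level-$(i-1)$ segment. \op{Detach} turns each group into a level-$i$ segment, and leaves the rest of $Q$ as one level-$i$ segment.
\end{itemize}

\begin{lemma}\label{lem:sequence}
A lookup takes $O(\log n)$ time and does not modify the tree. An edit, \op{Merge} or \op{Detach} of size $t$ takes $O((1+t)\log n)$ work and $O(\log^2n)$ depth.
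\end{lemma}

The proof is in Appendix~\ref{app:sequence}. Randomized batch splits and joins of lower depth are known~\cite{mojos}, but divide and conquer is enough here.

\subsection{Searching for Edges in Parallel}

The operation \op{Scan} takes an interval $I$, a tag, and a test on items that runs in $O(\log n)$ time. It looks for a tagged item of $I$ that passes the test, and it reports all the items that it tested. With a test that always fails, it lists the tagged items of $I$.

It keeps a collection of disjoint intervals, initially $\{I\}$, and works in rounds. In a round, each interval in parallel looks up its first tagged item and tests it. Intervals with no tagged item are dropped. The scan stops if some item passes or no interval remains. Otherwise each interval is replaced by the two halves of the part following its tested item.

\begin{lemma}\label{lem:scan}
\op{Scan} finds a passing item or tests every tagged item of $I$, and it tests no item twice. If $q$ of the tested items fail, it takes $O((1+q)\log n)$ work and $O(\log^2n)$ depth.
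\end{lemma}
\begin{proof}
At the start of each round, the intervals contain exactly those tagged items of $I$ that are still untested. Every interval other than $I$ is one of two created by a failing item, so there are at most $1+2q$ intervals in all. Each costs $O(\log n)$ work. Lengths halve in every round, so there are $O(\log n)$ rounds, each of depth $O(\log n)$.
\end{proof}

\section{Parallel Batch-Dynamic Updates}

Call the structure \defn{valid} if both invariants hold and the segments of levels $0,\dots,L$ are the clusters. The initial structure is valid. In a valid structure, \textbf{Connected}$(u,v)$ compares the level-$L$ segments of $u$ and $v$, using two lookups.

\subsection{Batch Insertion}\label{sec:insert}

The $k$ new edges receive level $L$. We sort their items, find the place of each by binary search in its block, and insert them with one edit. We then compute the components of the graph that the new edges form on the level-$L$ segments they touch, and \op{Merge} each component, taking $Q=V$.

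Only $G_L$ changes. Invariant~\ref{inv:witness} does not involve its clusters, and $(5/4)^L\ge n$, so the structure remains valid. A binary search uses $O(\log n)$ lookups. The batch therefore takes $O(k\log^2n)$ work and $O(\log^2n)$ depth.

\subsection{Batch Deletion}

Algorithm~\ref{alg:delete} removes the edges, flags their endpoints, and sweeps once from the lowest level to the highest.

\begin{algorithm}[ht]
\caption{$\op{BatchDelete}(D)$}\label{alg:delete}
\begin{algorithmic}[1]
\State Find both items of every edge of $D$ by binary search, and remove them.
\State Flag every endpoint of an edge of $D$ at all levels.
\For{$i=1,\dots,L$}
\State Cut each level-$i$ segment containing such an endpoint into a tree of its own.
\State Run $\op{Repair}(P,i)$ on all these segments $P$ in parallel.
\State Concatenate all the trees in their original order.
\EndFor
\end{algorithmic}
\end{algorithm}

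\myparagraph{Repairing One Segment}
Algorithm~\ref{alg:repair} divides a segment into clusters. All witnesses that it reads or writes are $i$-witnesses. Step~2 is a \op{Scan} for the tag $\mathsf{witness}_i$ on each side of $H$, with a test that always fails. Step~3 is a \op{Scan} of $X$ for the tag $\mathsf{edge}_i$, in which an item passes if its tail lies in $H$.

\begin{algorithm}[ht]
\caption{$\op{Repair}(P,i)$}\label{alg:repair}
\begin{enumerate}
\item Find the center $H$ of $P$, and flag one of its vertices.
\item List and unmark all witnesses with head in $P\setminus H$. A child $X\ne H$ is \defn{active} if it contains the tail of one of them.
\item In parallel, each active child $X$ scans its level-$i$ edges for one leading to $H$. If it finds an edge $uv$ with $u\in X$ and $v\in H$, it marks one such item $(u,v)$ as an anchor. Otherwise $X$ is \defn{exhausted}, and it flags one of its vertices.
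\item Let $S$ be the set of edges that have no endpoint in $H$ and had an item unmarked in Step~2 or tested in Step~3. Let $\Gamma$ be the multigraph with edge set $S$ on the children that are active or touched by $S$. Compute its components. A component is \defn{closed} if all its children are exhausted.
\item Choose $W$ as in Lemma~\ref{lem:push}. Push every edge of $S$ with no endpoint in $W$. Compute the components that the pushed edges form on the children they touch, and \op{Merge} each one.
\item \op{Detach} the vertex sets of the closed components.
\end{enumerate}
\end{algorithm}

The next two lemmas establish correctness. Their proofs are in Appendix~\ref{app:correct}.

\begin{lemma}\label{lem:repair}
Suppose that both invariants hold and that, at every level below $i$, the segments are the clusters. Let $P$ be a level-$i$ segment that is a union of level-$i$ clusters and has $|P|\le(5/4)^i$. Then $\op{Repair}(P,i)$ accesses only items with head in $P$, preserves both invariants, and changes no $G_j$ with $j\ne i-1$. Afterwards, at every level up to $i$, the segments inside $P$ are the clusters inside $P$.
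\end{lemma}

\begin{lemma}\label{lem:delete}
$\op{BatchDelete}(D)$ takes a valid structure to a valid structure, and all its calls to \op{Repair} meet the hypotheses of Lemma~\ref{lem:repair}. For each $i$, the segments repaired at level $i$ contain at most $2|D|$ level-$i$ clusters in total.
\end{lemma}

\myparagraph{Cost Analysis}
We use the potential
\[
\Phi=15\sum_{e\in E}\ell(e)+2\cdot\#\text{flags}+\#\text{anchors},
\]
where a vertex flagged at several levels is counted once for each. A flag pays for the search that replaces it by an anchor. Pushes pay for the edges of $S$ and for the new witnesses of the children they touch. Appendix~\ref{app:cost} carries out this count and proves the following lemma and theorem.

\begin{lemma}\label{lem:cost}
In the setting of Lemma~\ref{lem:repair}, let $P$ consist of $c$ level-$i$ clusters. Then $\op{Repair}(P,i)$ takes $O(\log^2n)$ depth and $O((4c-\Delta\Phi)\log n)$ work, where $\Delta\Phi$ is the change it makes to $\Phi$.
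\end{lemma}

\begin{theorem}\label{thm:main}
There is a deterministic batch-dynamic connectivity structure that uses $O(n+m)$ words and answers a query in $O(\log n)$ time. It processes every batch of edge insertions or deletions in $O(\log^3n)$ depth, with $O(\log^2n)$ amortized work per edge. That is, after an initialization with $O(n)$ work, any sequence of batches containing $K$ edge updates in total takes $O(K\log^2n)$ work.
\end{theorem}

\section{Conclusion}

A cluster forest can be updated in low depth without any bound on the diameter of its clusters. It suffices that each child keeps a witness and that a constant fraction of the edges missing the center can be pushed. Our depth is still $O(\log^2n)$ per level, so the argument does not settle the question of Acar et al.~\cite{aabd} of whether $O(\log^2n)$ depth per batch is possible with no increase in work.

\appendix
\section{Appendix}

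\subsection{Operations on the Sequence}\label{app:sequence}

\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
Positions, selections and nearest tagged items are found by one walk up and one walk down the tree, guided by the counts and tag sets. The level-$i$ segment of $v$ runs from the last $\mathsf{start}_i$ at or before $(v,v)$ to just before the next one, or to the end of the tree. Its size is a difference of vertex counts.

To cut at $t$ positions, sort them, split at the median position, and recurse on the two trees in parallel. To concatenate $t$ trees, join them in pairs and repeat. Either process performs $O(t)$ sequential operations in $O(\log n)$ stages, and concurrent operations act on different trees. To insert, remove or retag items, cut around their positions, make the changes on one-item trees, and concatenate.

For \op{Merge} and \op{Detach}, look up the named children and sort to discard repeats. Cut them out and move them to the end of $Q$, one group after another. Transfer the tags $\mathsf{start}_h$ with $h\ge i$ from the old first vertex of $Q$ to the new one. So far we have only permuted the children of $Q$, and every segment has kept its vertex set. For \op{Merge}, remove $\mathsf{start}_{i-1}$ from all children of each group except the first. For \op{Detach}, put $\mathsf{start}_i$ on the first vertex of each group. In all, this takes $O(1+t)$ lookups and a constant number of sorts and edits of size $O(1+t)$.
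\end{proof}

\subsection{Correctness of Batch Deletion}\label{app:correct}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
No edge of $G_i$ leaves $P$. Hence both items of every edge examined, and every $i$-witness with tail in $P$, have their heads in $P$. Pushing level-$i$ edges changes only $G_{i-1}$, and the \op{Merge} in Step~5 records exactly that change. Below, ``child'' means a child of $P$ before Step~5.

\emph{The level-$i$ clusters.} We claim that every child $X\ne H$ that is not exhausted has a level-$i$ edge to $H$. If $X$ is active, Step~3 found one. Otherwise, at the start of the call, $X$ contained the tail $u$ of an $i$-witness $(u,v)$ by Invariant~\ref{inv:witness}. Step~2 did not list this witness, so $v\in H$. Thus $u\ne v$, and $uv$ is the required edge.

A closed component is connected in $G_i$. No edge of level below $i$ leaves a child, and every level-$i$ edge touching an exhausted child belongs to $S$. So no edge of $G_i$ leaves a closed component, and it is a level-$i$ cluster. Every exhausted child outside the closed components is joined in $\Gamma$ to a child that is not exhausted. By the claim, everything in $P$ outside the closed components is therefore connected to $H$, and it forms one more cluster. Step~6 creates exactly these segments.

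\emph{Invariant~\ref{inv:size}.} The pushed edges miss $W$, which is a union of children. Every level-$(i-1)$ cluster containing a pushed edge thus lies in $P\setminus W$, and has at most $\frac45|P|\le(5/4)^{i-1}$ vertices. Such a cluster has at least two vertices, so no edge is ever pushed to level $0$.

\emph{Invariant~\ref{inv:witness}.} The center and all active children receive witnesses in Steps~1 and~3, and the other children keep theirs. After Step~3, every level-$i$ anchor in $P$ has its head in $H$. The edges of $S$ miss $H$, so no anchor is pushed. A merged child inherits the witnesses of its parts. For $j\ne i$, neither the $j$-witnesses nor the level-$(j-1)$ clusters change.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Call the endpoints of the edges of $D$ \emph{terminals}. Removing edges preserves Invariant~\ref{inv:size}. After the removal, a cluster without a terminal was already a cluster before the batch, and it has lost no witness. A cluster with a terminal receives a flag. So both invariants hold when the loop begins.

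We show by induction that, when iteration $i$ begins, both invariants hold and the segments at all levels below $i$ are the clusters. This is true for $i=1$. Earlier iterations have changed neither $G_i$ nor the vertex sets of the level-$i$ segments. Thus these segments are the level-$i$ clusters from before the batch, and $G_i$ has only lost edges of $D$. Each level-$i$ segment is therefore a union of current level-$i$ clusters and has at most $(5/4)^i$ vertices. A segment without a terminal is still a single cluster.

Lemma~\ref{lem:repair} applies to the other segments. The calls access disjoint trees, so running them in parallel has the same effect as running them one by one. This completes the induction, and after iteration $L$ the structure is valid.

Finally, a level-$i$ cluster without a terminal is an entire segment, and that segment is not repaired. So every level-$i$ cluster in a repaired segment contains one of the at most $2|D|$ terminals.
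\end{proof}

\subsection{Analysis of Batch Updates}\label{app:cost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Suppose that Step~2 unmarks $f$ flags and $a$ anchors, and that $S$ has $s$ edges. Put $t=1+f+a+s$.

\emph{Work and depth.} The two scans of Step~2 test $f+a$ items. Step~3 runs at most $f+a$ scans, on disjoint intervals. An item that fails there belongs to an edge of $S$, so at most $2s$ items fail. The scans only read the tree, and the new marks are written afterwards in one edit. The set $W$ is chosen from at most three intervals by looking up the endpoints of $S$ and counting. Apart from the scans, the call thus consists of $O(t)$ lookups in a constant number of parallel phases, and a constant number of sorts, prefix sums, component computations, edits, \op{Merge}s and \op{Detach}es of size $O(t)$. By Lemmas~\ref{lem:sequence} and~\ref{lem:scan}, it takes $O(t\log n)$ work and $O(\log^2n)$ depth.

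\emph{Potential.} Step~1 adds at most $2$, and Step~2 subtracts $2f+a$. Step~5 pushes at least $s/3$ edges, so it subtracts at least $5s$. Step~3 adds $2$ for each exhausted child and at most $1$ for each other active child. We count these children in two groups.
\begin{itemize}
\item At most $2s$ active children are touched by $S$. They add at most $4s$.
\item Let $X$ be an active child that is not touched by $S$. An anchor unmarked in Step~2 with tail in $X$ would have both ends outside $H$, so its edge would be in $S$. Hence $X$ contains one of the $f$ unmarked flags. If $X$ is exhausted, it is a closed component by itself, and so it is one of the $c$ clusters of $P$. These children add at most $f+c$.
\end{itemize}
Altogether,
\[
\Delta\Phi\le 2-(2f+a)-5s+4s+(f+c)=c+3-t.
\]
Since $c\ge1$, we get $t\le4c-\Delta\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial tree has $n$ items with identical tags and is built with $O(n)$ work. The structure stays valid by Section~\ref{sec:insert} and Lemma~\ref{lem:delete}, so queries are correct and take $O(\log n)$ time.

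\emph{Depth.} An insertion batch has depth $O(\log^2n)$. So do the first two lines of Algorithm~\ref{alg:delete} and each of its $L=O(\log n)$ iterations.

\emph{Work.} Outside \op{Repair}, a batch of $k$ edges takes $O(k\log^2n)$ work: $O(k)$ binary searches, and $O(k\log n)$ work per level. It remains to sum $4c-\Delta\Phi$ over all calls to \op{Repair}. Lemma~\ref{lem:delete} gives $\sum c\le2KL$.

Outside \op{Repair}, inserting an edge raises $\Phi$ by $15L$, and deleting one raises it by at most $4L$. Initially $\Phi=2nL$. A vertex that occurs in no update is never in a repaired segment and keeps all its flags, so at the end $\Phi\ge2(n-2K)L$. The net decrease of $\Phi$ over all calls to \op{Repair} is therefore at most $15KL+4KL$. Hence
\[
\sum(4c-\Delta\Phi)\le 8KL+19KL=27KL,
\]
and Lemma~\ref{lem:cost} bounds the work of these calls by $O(K\log^2n)$.

\emph{Space.} The tree and the vertex array take $O(n+m)$ words, and the lists for a batch of $k\le m$ edges take $O(k)$. A lookup needs $O(1)$ words of scratch space. Concurrent splits and concatenations act on disjoint trees, with scratch space at most proportional to the sizes of those trees. A call to \op{Repair} uses $O(t)$ further words, with $t$ as in the previous proof, and this is at most proportional to the number of items in its segment. Concurrent calls have disjoint segments, so the total is $O(n+m)$ at all times.
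\end{proof}

\end{document}
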